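\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\clB}{\overline{\mathbb B}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

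\title[The F. and M. Riesz theorem on noncommutative balls]
{The F. and M. Riesz theorem and free pluriharmonic functions on noncommutative $L^p$ balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu asked whether the F. and M. Riesz theorem holds for free holomorphic functions on the row ball. It is known to fail there. We show that this failure is an endpoint phenomenon. The theorem holds, in the form
$$
\lim_{r\to1}\|f(r\,\cdot)-f\|_1=0\quad\text{for every } f\in H^1,
$$
on all the balls strictly between the row ball and the column ball in the complex interpolation scale. It also holds on the noncommutative ball of every finite dimensional subspace or quotient of a $\theta$-Hilbertian operator space, such as a noncommutative $L^p$ space with $1<p<\infty$. These balls are dense among all operator balls. On each of them we obtain a Lebesgue decomposition of positive free pluriharmonic functions, a Rudin--Carleson theorem, a description of the operator tuples at which Fatou's theorem holds, and the uniqueness of the predual of $H^\infty$.
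\end{abstract}

\maketitle

\section*{Contents}
{\it
Introduction
\begin{enumerate}
\item[1.] Poisson transforms on operator balls
\item[2.] Representing states and a criterion for the F. and M. Riesz theorem
\item[3.] Complex interpolation and the F. and M. Riesz theorem
\item[4.] Lebesgue decomposition and boundary interpolation
\item[5.] Bounded functions: preduals and radial limits
\item[6.] Failure at the endpoints
\end{enumerate}
References
}

\section*{Introduction}

The F. and M. Riesz theorem says that a measure on the circle whose Poisson integral is holomorphic is absolutely continuous. Equivalently, the polynomials are dense in $H^1$. The Rudin--Carleson theorem and the description of the dual of the disc algebra rest on this fact.

In \cite{Po}, Popescu built a theory of free pluriharmonic functions on the row ball $\{X:\|\sum X_iX_i^*\|<1\}$. Measures are replaced there by functionals on an operator system, and $H^1$ consists of those Poisson transforms which are free holomorphic. In Section 6 of that paper he asked whether the corresponding functionals are absolutely continuous. Clou\^atre, Martin and Timko \cite{CMT}, and Jury, Martin and Timko \cite{JMT}, showed that they need not be when $n\geq2$, and described the obstruction. Much of the remaining boundary theory of the row ball is now understood, through the structure theory of free semigroup algebras (\cite{DKP}, \cite{DLP}, \cite{K}) and the Lebesgue decompositions of \cite{KY} and \cite{JM}. This work depends on row isometries and the Fock space.

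Every finite dimensional operator space $E$ has a noncommutative ball $\BB_E$, and the row ball is one example. The algebras of free holomorphic functions on these balls are studied in \cite{SS1}, \cite{SS2} and \cite{SSSS}, where several results about the row ball are shown not to carry over. The Fock space methods are not available in this generality. As far as we know, no ball in two or more noncommuting variables was known to satisfy the F. and M. Riesz theorem. Nor do we know of a Lebesgue decomposition, or a proof that $H^\infty$ has a unique predual, for an operator ball other than the row and column balls.

In this paper we prove all of these for a dense class of balls. Let $OH$ denote Pisier's operator Hilbert space \cite{Pi-OH}, of any dimension. For $0<\theta<1$, let $\fH_\theta$ be the class of finite dimensional operator spaces which are completely isometric to a quotient of a subspace of a complex interpolation space $(G,OH)_\theta$. Here $G$ is an arbitrary operator space compatible with $OH$. Such interpolation spaces are called $\theta$-Hilbertian; see \cite{Pi-int}. Put $\fH=\bigcup_\theta\fH_\theta$. Our main result (Theorem \ref{main}) is that
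$$
\lim_{r\to1}\|f(r\,\cdot)-f\|_1=0\qquad\text{for all } E\in\fH\text{ and }f\in H^1(\BB_E).
$$
The basic example is the ball
$$
\BB_{OH_n}=\{X:\ \|X_1\otimes\overline{X_1}+\cdots+X_n\otimes\overline{X_n}\|<1\},
$$
which is the midpoint of the scale joining the row ball to the column ball. All the balls of this scale have the same free holomorphic functions as the row ball, although the norms differ. The theorem holds at every point of the scale except its two ends.

In Section 1, we define the Poisson transform and the spaces $Har^1$ and $H^1$ for an arbitrary operator ball. As the Herglotz--Riesz theorem of that section shows, the measures for $\BB_E$ live on the ball of the dual space $E^*$.

In Section 2, we give necessary and sufficient conditions for the F. and M. Riesz theorem, valid for every operator ball. It suffices to test the functionals $f\mapsto\langle f(T)\xi,\eta\rangle$ for which $T_i^*\xi=0$ for all $i$ (source functionals) or $T_i\eta=0$ for all $i$ (sink functionals). The starting point is Forelli's proof of the classical theorem \cite{Fo}.

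Section 3 contains the proof of the main result. Source functionals have square summable moments when $T$ is a row contraction, and sink functionals do when $T$ is a column contraction. We express this by an inequality which survives complex interpolation with an arbitrary operator space. The midpoint $OH_n$ thus inherits one half of the criterion from each end, and passes both halves on to all of $\fH$.

In Section 4, we show that for $E\in\fH$ the second dual of the ball algebra is the direct sum of $H^\infty$ and a von Neumann algebra. This is the form the result takes for commuting variables in the work of Henkin, Cole and Range (see \cite[Chapter 9]{R}), and in \cite{CD} and \cite{DH}. We decompose positive free pluriharmonic functions, and operator tuples in the closed ball, into absolutely continuous and singular parts. We also prove a Rudin--Carleson theorem.

In Section 5, we prove the analogue of Ando's theorem \cite{An} on the uniqueness of the predual of $H^\infty$. For the row ball see \cite{KY}. It follows that the weak-$*$ continuity assumed in the classification theorem of Sampat and Shalit \cite{SS2} is automatic for subvarieties of our balls. We then show that all bounded free pluriharmonic functions have radial limits at an operator tuple if and only if the tuple has no singular direct summand.

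In Section 6, we show that the range $1<p<\infty$ is sharp. On the free polydisc the theorem fails even for bounded functions. We should stress that membership in $\fH$ is proved only to be sufficient. We do not have a geometric description of all the balls which satisfy the criterion of Section 2.

\section{Poisson transforms on operator balls}

In this section we fix the notation and extend the Poisson transform of \cite{Po} to all operator balls. For operator spaces we refer to \cite{Pa} and \cite{Pi-book}.

Let $E$ be an operator space with basis $e_1,\ldots,e_n$. For an $n$-tuple $X$ of operators on a Hilbert space, put $\|X\|_E=\|\sum e_i\otimes X_i\|_{\min}$. Then $\|aXb\|_E\le\|a\|\|X\|_E\|b\|$, where $aXb=(aX_ib)_i$. We write $X\in\BB_E$ if $\|X\|_E<1$ and $X\in\clB_E$ if $\|X\|_E\le1$. A {\it matrix point} is a tuple acting on a finite dimensional space. We use the dual basis in $E^*$, so that
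$$
\|W\|_{E^*}=\sup\{\|W\cdot X\|:\ X\in\clB_E\},\qquad W\cdot X:=\sum_{i=1}^nW_i\otimes X_i.
$$
The row space $R_n$ and the column space $C_n$ have the norms $\|\sum X_iX_i^*\|^{1/2}$ and $\|\sum X_i^*X_i\|^{1/2}$, and are dual to each other. For a word $\alpha=i_1\cdots i_k$ we put $|\alpha|=k$ and $X_\alpha=X_{i_1}\cdots X_{i_k}$.

Let $\cC_E$ be the universal unital $C^*$-algebra generated by a tuple $Z$ with $\|Z\|_E\le1$. Each $T\in\clB_E$ defines a representation $\pi_T:x\mapsto x(T)$. Let $\cA_E$ be the closed linear span of the $Z_\alpha$, and let $\cS_E$ be the closed linear span of the $Z_\alpha$ and the $Z_\alpha^*$. For $|z|\le1$, let $\delta_z$ be the $*$-endomorphism $Z\mapsto zZ$ of $\cC_E$. Averaging over $|z|=1$ shows that the homogeneous parts of $x\in\cS_E$ have norm at most $\|x\|$. In particular, the coefficients of $Z_\alpha$ and $Z_\alpha^*$ are bounded functionals on $\cS_E$.

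A {\it free holomorphic function} on $\BB_E$ is a formal series $f=\sum a_\alpha Z_\alpha$ such that
$$
\delta_rf:=\sum_{k\geq0}r^k\sum_{|\alpha|=k}a_\alpha Z_\alpha
$$
converges in $\cA_E$ for $0\le r<1$. It can be evaluated at every $X\in\BB_E$. A {\it free pluriharmonic function} is a sum $f+g^*$ with $f$ and $g$ free holomorphic. The free holomorphic functions with $\|f\|:=\sup_r\|\delta_rf\|<\infty$ form an operator algebra $H^\infty_E\subset\prod_{r<1}\cC_E$, which contains $\cA_E$ completely isometrically.

If a bounded net in $H^\infty_E$ converges coefficientwise, then its image under $\delta_r$ converges in norm for each $r<1$. Hence the unit ball of $H^\infty_E$ is compact for coefficientwise convergence. The Fej\'er means of $f\in H^\infty_E$ are polynomials of norm at most $\|f\|$ which converge to $f$ coefficientwise. The same is true for matrices over $H^\infty_E$.

An {\it elementary product} is a scalar valued polynomial of the form
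\begin{equation}\label{elem}
f=c_0\,(I\oplus W^{(1)}\cdot Z)\,c_1\cdots c_{l-1}\,(I\oplus W^{(l)}\cdot Z)\,c_l,
\end{equation}
where the $c_k$ are rectangular scalar contractions and the $W^{(k)}$ are matrix points of $\clB_{E^*}$. The following is a case of the factorization theorem of Blecher and Paulsen \cite{BP}; see also \cite[Chapter 18]{Pa} and \cite[Chapter 6]{Pi-book}. We recall the argument.

\begin{lemma}\label{factor}
Elementary products have norm at most $1$ in $\cA_E$. Every polynomial of norm less than $1$ is an elementary product.
\end{lemma}

\begin{proof}
The first statement is clear. For a matrix polynomial $f$, let $N(f)$ be the infimum of $\prod\|c_k\|$ over the factorizations \eqref{elem} with arbitrary scalar matrices $c_k$. Then $N(f)\geq\|f\|$. Concatenation and direct sums of factorizations show that $N$ satisfies the axioms of a unital operator algebra. By the Blecher--Ruan--Sinclair theorem there is a tuple $T$ with $N(f)=\|f(T)\|$ for all $f$. Taking $f=W\cdot Z$ gives $T\in\clB_E$. Thus $N(f)=\|f\|$.
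\end{proof}

The {\it Poisson transform} of a bounded functional $\mu$ on $\cS_{E^*}$ is the free pluriharmonic function
$$
(\cP\mu)(X)=\sum_{k\ge1}\sum_{|\alpha|=k}\mu(Z_\alpha^*)X_\alpha^*+\sum_{k\ge0}\sum_{|\alpha|=k}\mu(Z_\alpha)X_\alpha,\qquad X\in\BB_E.
$$
The series converge, because their terms are the images under $\mu\otimes{\rm id}$ of the powers of $Z\cdot X$ and of its adjoint. Let $Har^1(\BB_E)$ be the space of all Poisson transforms, with the norm $\|\cP\mu\|_1=\|\mu\|$. Let $H^1(\BB_E)$ be its subspace of free holomorphic functions. This subspace corresponds to the {\it analytic} functionals, those with $\mu(Z_\alpha^*)=0$ for $|\alpha|\geq1$.

For $E=R_n$ these are the spaces $Har^1_\CC$ and $H^1_\CC$ of \cite[Section 6]{Po}. Indeed, the von Neumann inequality of \cite{Po-von} allows us to take for $Z\in(\cS_{C_n})^n$ the adjoints of the right creation operators.

The next theorem extends the Herglotz--Riesz theorem of \cite{Po}. It is a form of the realization theorem for the Schur--Agler class (\cite{Ag}, \cite{BMV}), and we include a proof for completeness.

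\begin{theorem}\label{herglotz}
A free pluriharmonic function on $\BB_E$ is positive if and only if it is the Poisson transform of a positive functional. Hence $Har^1(\BB_E)$ is the linear span of the positive free pluriharmonic functions, and it contains all the bounded ones.
\end{theorem}

\begin{proof}
With $M=Z\cdot X$ we have
$$
(\cP\mu)(X)=(\mu\otimes{\rm id})\left[(I-M)^{-1}(I-MM^*)(I-M^*)^{-1}\right],
$$
so $\cP\mu\geq0$ if $\mu\geq0$. Conversely, let $u\geq0$. By weak-$*$ compactness, the Poisson transforms of positive functionals are closed under coefficientwise limits. So we may assume that $u=\re F$ with $F(0)=1$. The function $b=(F-1)(F+1)^{-1}$ is in the unit ball of $H^\infty_E$ and vanishes at $0$. Approximating once more, we may assume that $b$ is an elementary product.

Each factor in \eqref{elem} is a transfer function $A+B\Lambda(I-D\Lambda)^{-1}C$, where $\Lambda=W\cdot Z$ for a matrix point $W\in\clB_{E^*}$, and $\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ is a scalar contraction. By cascade connection, so is $b$, with $A=0$. We may take the contraction to be unitary: pass to its Halmos dilation and let $W$ vanish on the new coordinates. Then $BB^*=1$, the matrix $U=D+CB$ is unitary, $C=UB^*$, and $D=UQ$ with $Q=I-B^*B$.

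Put $L=\Lambda U$ and $y=(I-QL)^{-1}B^*$. Then $b=BLy$, $By=1$ and $(I-L)y=B^*(1-b)$. Therefore
$$
\tfrac12(F+1)=(1-b)^{-1}=B(I-L)^{-1}B^*.
$$
This says that $u=\cP\mu$ for the state $\mu(x)=B\,x(WU)\,B^*$. The last assertion follows, since every bounded functional on an operator system is a linear combination of positive ones.
\end{proof}

Let $\cX$ be one of $\cA_E$, $\cS_E$, $H^\infty_E$. A functional on $\cX$ is {\it absolutely continuous} if it belongs to the norm closed linear span $\cN(\cX)$ of the coefficient functionals. For every bounded $\mu$ and $r<1$ we have $\mu\circ\delta_r\in\cN(\cX)$. Since the $\delta_r$ are contractions,
\begin{equation}\label{ac}
\mu\in\cN(\cX)\quad\Longleftrightarrow\quad\lim_{r\to1}\|\mu-\mu\circ\delta_r\|=0.
\end{equation}
The compactness of the unit ball shows that $\cN(H^\infty_E)$ is a predual of $H^\infty_E$. Fej\'er means show that restriction is an isometry of $\cN(H^\infty_E)$ onto $\cN(\cA_E)$. Thus a functional on $\cA_E$ is absolutely continuous exactly when it extends weak-$*$ continuously to $H^\infty_E$. For the row ball this is the notion of \cite{DLP}, which is the one used in \cite{Po}.

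We write $\omega_{\xi,\eta}(x)=\langle x\xi,\eta\rangle$. A tuple $T\in\clB_E$ is {\it absolutely continuous} if all the functionals $\omega_{\xi,\eta}\circ\pi_T$ are absolutely continuous on $\cA_E$.

\section{Representing states and a criterion for the F. and M. Riesz theorem}

In this section $E$ is an arbitrary finite dimensional operator space. We reduce the F. and M. Riesz theorem to two special kinds of analytic functionals.

To begin with, let $\cA$ be a closed unital subalgebra which generates a $C^*$-algebra $\cC$, and let $\chi$ be a character of $\cA$. Let $\cC^{**}$ act on the space $\cH$ of the universal representation of $\cC$. Then $\cA^{**}$ is the weak-$*$ closure of $\cA$, and every bounded functional on $\cC$ has the form $\omega_{\xi,\eta}$. Representations and functionals will be extended normally to $\cC^{**}$ without change of notation.

A state of $\cC$ is {\it representing} if it extends $\chi$. A unit vector $\xi\in\cH$ is {\it representing} if $\omega_{\xi,\xi}$ is. For such a vector and a contraction $a\in\cA$,
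\begin{equation}\label{near}
\max\{\|\xi-a\xi\|^2,\ \|\xi-a^*\xi\|^2\}\le2-2\re\chi(a).
\end{equation}
Let $\fq$ be the projection onto the closed span of the representing vectors, and put $\fp=I-\fq$. This span is invariant under the unitaries commuting with $\cC$, so $\fq\in\cC^{**}$. Every representing state has $\rho(\fq)=1$.

If $h\in\cA$, $\re h\geq0$ and $t>0$, then $a=(1+th)^{-1}$ is a contraction in $\cA$, and
\begin{equation}\label{res}
\re a=a^*a+t\,a^*(\re h)a=aa^*+t\,a(\re h)a^*.
\end{equation}

The following is a noncommutative form of Forelli's lemma \cite{Fo}. Closely related results on projections in second duals are in \cite{Hay}, \cite{CT}, \cite{BC}, \cite{CH} and \cite{Fk}.

\begin{lemma}\label{forelli}
\begin{enumerate}
\item[(i)] Let $c\in\cC$ be positive, with $\rho(c)<\epsilon^4$ for all representing states $\rho$. Then there is a contraction $a\in\cA$ such that
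$$
\chi(a)\geq1-\epsilon^2,\qquad a^*a\le\re a,\qquad a^*ca\le\epsilon^2,\qquad aca^*\le\epsilon^2.
$$
\item[(ii)] The projection $\fq$ belongs to $\cA^{**}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $\sigma(x)=\inf\{\re\chi(h):h\in\cA,\ \re h\geq x\}$ defines a sublinear functional on the self-adjoint part of $\cC$. A real linear functional dominated by $\sigma$ is positive and takes the value $\re\chi(h)$ at $\re h$. It is therefore a representing state. By the Hahn--Banach theorem, one such functional agrees with $\sigma$ at $c$. Hence there is $h\in\cA$ with $\re h\geq c$ and $0\le\chi(h)<\epsilon^4$. By \eqref{res}, $a=(1+\epsilon^{-2}h)^{-1}$ satisfies (i).

To prove (ii), fix $\epsilon>0$ and unit vectors $\xi_1,\ldots,\xi_m\in\fp\cH$. For $0\le c\le1$ in $\cC$ and a representing state $\rho$, put
$$
\Phi(c,\rho)=\rho(c)+\sum_j\langle(1-c)\xi_j,\xi_j\rangle.
$$
By Kaplansky's density theorem we can let $c$ tend strongly to $\fp$. Thus $\inf_c\Phi(c,\rho)=0$ for each $\rho$. The representing states form a weak-$*$ compact convex set, so the minimax theorem gives a single $c$ with $\Phi(c,\rho)<\epsilon^4$ for all $\rho$. With $a$ as in (i),
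$$
\|a\xi_j\|^2\le|\langle a\xi_j,\xi_j\rangle|\le\|ca\|+\|(1-c)\xi_j\|\le\epsilon+\epsilon^2.
$$
We obtain a net of contractions in $\cA$ which tends strongly to $0$ on $\fp\cH$. By \eqref{near}, it tends strongly to the identity on $\fq\cH$. Its limit is $\fq$.
\end{proof}

From now on $\cA$ is either $\cA_E$, with $\cC=\cC_E$, or $H^\infty_E$, with the $C^*$-algebra it generates. In both cases $\chi(f)=f(0)$. Applying the coefficient functionals to $x\in\cA^{**}$ gives a formal power series $\widehat x$. Each coefficient of a product is a finite sum of products of coefficients. By separate weak-$*$ continuity, $x\mapsto\widehat x$ is a homomorphism. Its kernel
$$
\cJ=\cN(\cA)^\perp\subset\cA^{**}
$$
is a weak-$*$ closed ideal. By the bipolar theorem, a functional on $\cA$ is absolutely continuous if and only if it annihilates $\cJ$. The series $\widehat\fq$ is an idempotent with constant term $1$, so it equals $1$. Therefore $\fp\in\cJ$.

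\begin{lemma}\label{central}
Suppose that $\omega_{\xi,\eta}$ and $\omega_{\eta,\xi}$ are absolutely continuous on $\cA$ whenever $\xi$ is representing and $\eta\in\cH$. Then $\fp$ is central in $\cC^{**}$ and $\cJ=\fp\cA^{**}$.
\end{lemma}

\begin{proof}
The hypothesis says that $\cJ\fq=\fq\cJ=0$. Since $\fp\in\cJ$, this gives $\cJ=\fp\cA^{**}$. For $a\in\cA$, both $\fp a$ and $a\fp$ lie in $\cJ$, so $\fp a\fq=\fq a\fp=0$. Hence $\fp$ commutes with $\cA$, and so with $\cC$.
\end{proof}

Consider a functional on $\cA_E$ of the form
$$
\tau(f)=\langle f(T)\xi,\eta\rangle,\qquad T\in\clB_E,\quad\|\xi\|\le1,\quad\|\eta\|\le1.
$$
We call $\tau$ a {\it source functional} if the data can be chosen with $T_i^*\xi=0$ for all $i$. We call it a {\it sink functional} if they can be chosen with $T_i\eta=0$ for all $i$. In both cases the same formula defines an analytic functional on $\cS_E$.

\begin{lemma}\label{rep-source}
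If $\xi\in\cH$ is representing and $\|\eta\|\le1$, then the restriction of $\omega_{\xi,\eta}$ to $\cA_E$ is a source functional, and that of $\omega_{\eta,\xi}$ is a sink functional.
\end{lemma}

\begin{proof}
Let $T$ be the restriction of $Z$ to $\overline{\cA_E\xi}$, and project $\eta$ onto this subspace. Since $\langle Z_ig\xi,\xi\rangle=0$ for $g\in\cA_E$, we have $T_i^*\xi=0$. For the second assertion, compress $Z$ to the closure of $\{g^*\xi:g\in\cA_E\}$ and use $\langle gZ_i\xi,\xi\rangle=0$.
\end{proof}

We also need to pass from holomorphic to pluriharmonic test functions.

\begin{lemma}\label{pluri}
If $T\in\clB_E$ is absolutely continuous, then all the functionals $\omega_{\xi,\eta}\circ\pi_T$ are absolutely continuous on $\cS_E$.
\end{lemma}

\begin{proof}
By polarization it is enough to treat $\omega=\omega_{\xi,\xi}\circ\pi_T$ with $\|\xi\|=1$. Let $v_j$ be self-adjoint pluriharmonic polynomials of norm at most $1$ which tend to $0$ coefficientwise. We claim that $\omega(v_j)\to0$.

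Write $1+v_j=\re h_j$, where the polynomials $h_j$ tend to $1$ coefficientwise. Fix $t>0$. The contractions $a_j=(1+th_j)^{-1}$ tend coefficientwise to $(1+t)^{-1}$, so $\omega(a_j)\to(1+t)^{-1}$. For $\zeta_j=a_j(T)\xi$ we have $\xi-\zeta_j=th_j(T)\zeta_j$. Hence
$$
t\langle(1+v_j(T))\zeta_j,\zeta_j\rangle+\|\xi-\zeta_j\|^2=\re\langle\xi-\zeta_j,\xi\rangle\longrightarrow\frac t{1+t}.
$$
For large $j$ both terms on the left are at most $t$, and then
$$
\|(1+v_j(T))^{1/2}\xi\|\le1+\sqrt{2t}.
$$
As $t$ is arbitrary, $\limsup\omega(v_j)\le0$. The same applies to $-v_j$, which proves the claim.

Now let $r_j\to1$. Choose self-adjoint pluriharmonic polynomials $u_j$ of norm at most $1$ on which $\omega-\omega\circ\delta_{r_j}$ attains its norm to within $1/j$. The claim, applied to $v_j=\frac12(u_j-\delta_{r_j}u_j)$, gives \eqref{ac}.
\end{proof}

Here is the main result of this section.

\begin{theorem}\label{criterion}
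Let $E$ be a finite dimensional operator space and let $\cA=\cA_E$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\|f-\delta_rf\|_1\to0$ as $r\to1$, for every $f\in H^1(\BB_{E^*})$;
\item[(ii)] every analytic functional on $\cS_E$ has an absolutely continuous restriction to $\cA_E$;
\item[(iii)] all source and sink functionals on $\cA_E$ are absolutely continuous;
\item[(iv)] $\fp$ is central and $\cJ=\fp\,\cC_E^{**}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\delta_r\cP\mu=\cP(\mu\circ\delta_r)$, condition (i) says that analytic functionals are absolutely continuous on $\cS_E$. So (i) implies (ii), and (ii) implies (iii).

Assume (iii). By Lemmas \ref{central} and \ref{rep-source}, $\fp$ is central and $\cJ=\fp\cA^{**}$. We show that every closed $\cA$-invariant subspace $\cM\subset\fp\cH$ is reducing. Let $P$ be the projection of $\fp\cH$ onto $\fp\cH\ominus\cM$, and consider the tuple
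$$
T=(Z_1P,\ldots,Z_nP)\in\clB_E
$$
on $\fp\cH$. Each $T_i$ vanishes on $\cM$, so every unit vector of $\cM$ gives a representing state through $\pi_T$. Thus $\pi_T(\fp)$ vanishes on $\cM$.

On the other hand, $T$ and $Z$ both leave $\cM$ invariant, and they have the same compression to its complement. Hence $P\pi_T(x)P=PxP$ for polynomials $x$, and so for all $x\in\cA^{**}$. For $x=\fp$ this gives $P\pi_T(\fp)P=P$. It follows that $\pi_T(\fp)=P$. Since $\fp$ is central, $P$ commutes with $Z_iP$, that is, $Z_iP=PZ_iP$. So $\cM$ is reducing.

Let $\omega_{\xi,\eta}$ vanish on $\fp\cA$, where $\xi,\eta\in\fp\cH$. Then $\eta$ is orthogonal to the reducing subspace $\overline{\cA\xi}$, so $\omega_{\xi,\eta}$ vanishes on $\cC_E$. By the Hahn--Banach theorem, $\fp\cA^{**}=\fp\,\cC_E^{**}$. This proves (iv).

Finally, assume (iv). Extend an analytic functional $\mu$ to a functional $\omega_{\xi,\eta}$ on $\cC_E$. It vanishes at $f^*$ whenever $f\in\cA$ and $f(0)=0$. Every element of $\cJ$ is a weak-$*$ limit of such $f$, and $\cJ$ is self-adjoint. Hence $\omega_{\xi,\eta}$ vanishes on $\fp\,\cC_E^{**}$, and $\mu$ is the restriction of $\omega_{\fq\xi,\fq\eta}$. The tuple $Z|_{\fq\cH}$ is absolutely continuous, because its vector functionals annihilate $\cJ$. Lemma \ref{pluri} now gives (i).
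\end{proof}

\section{Complex interpolation and the F. and M. Riesz theorem}

In this section we verify condition (iii) of Theorem \ref{criterion} for the spaces in $\fH$ and their duals.

We use the following facts from \cite{Pi-OH}; see also \cite[Section 2.7 and Chapter 7]{Pi-book}. The operator space $E_\theta=(E_0,E_1)_\theta$ is defined by $M_N(E_\theta)=(M_N(E_0),M_N(E_1))_\theta$. In finite dimensions $E_\theta^*=(E_0^*,E_1^*)_\theta$ completely isometrically. One has $OH_d=(R_d,C_d)_{1/2}$. The dual of $OH_d$, and every $d$-dimensional subspace of $OH$, is completely isometric to $OH_d$.

Let $2\le s<\infty$. We say that $E$ has property $(V_s)$ {\it for sources} if
\begin{equation}\label{V}
\Big(\sum_{j=1}^m\big|\tau_j(\delta_{r_j}f_j-\delta_{r_{j-1}}f_j)\big|^s\Big)^{1/s}\le2
\end{equation}
under the following assumptions: $0\le r_0<\cdots<r_m<1$, the $f_j$ are polynomials in the unit ball of $\cA_E$, the $\tau_j$ are source functionals, and {\it at least one of the sequences $(f_j)$, $(\tau_j)$ is constant}. Property $(V_s)$ {\it for sinks} is defined in the same way. Neither depends on the basis of $E$.

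It suffices to check \eqref{V} for restricted data. By Lemma \ref{factor} and scaling, we may assume that the $f_j$ are elementary products whose points $W^{(k)}$ lie in the open ball $\BB_{E^*}$. We may also assume that each $\tau_j$ is given by a matrix point of $\BB_E$. To see this, compress $T$ to the span of $\eta$ and the vectors $T_\alpha\xi$ with $|\alpha|\le\max_j\deg f_j$, and then scale. This preserves the condition $T_i^*\xi=0$, or $T_i\eta=0$.

\begin{lemma}\label{ends}
$R_n$ has $(V_2)$ for sources, and $C_n$ has $(V_2)$ for sinks.
\end{lemma}

\begin{proof}
Let $E=R_n$, and let $\tau$ be a source functional. The positive contraction $\sum T_iT_i^*$ annihilates $\xi$, so $\xi\xi^*\le I-\sum T_iT_i^*$. Telescoping gives $\sum_\alpha T_\alpha\xi\xi^*T_\alpha^*\le I$, and hence
$$
\sum_\alpha|\tau(Z_\alpha)|^2\le1.
$$
If $f=\sum a_\alpha Z_\alpha$ has norm at most $1$, then $\sum|a_\alpha|^2\le1$. This is seen by evaluating $f$ at the left creation operators and applying the result to the vacuum vector. By taking adjoints, both estimates hold for $C_n$ and sink functionals.

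Put $d_{j,k}=r_j^k-r_{j-1}^k$, so that $\sum_jd_{j,k}^2\le1$ for each $k$. The $j$th term of \eqref{V} is the modulus of
$$
\sum_\alpha d_{j,|\alpha|}\,a_{j,\alpha}\,\tau_j(Z_\alpha).
$$
If all $\tau_j=\tau$, its square is at most $\sum_\alpha d_{j,|\alpha|}^2|\tau(Z_\alpha)|^2$. If all $f_j=f$, its square is at most $\sum_\alpha d_{j,|\alpha|}^2|a_\alpha|^2$. In either case the sum over $j$ is at most $1$.
\end{proof}

In the next lemma nothing is assumed about $E_0$. We interpolate a product one factor at a time, as is done for the Haagerup tensor product in \cite{Ko} and \cite{Pi-OH}.

\begin{lemma}\label{interp}
Let $E_0$ and $E_1$ be operator space structures on $\CC^n$, and let $0<\theta<1$. If $E_1$ has $(V_s)$ for sources, then $E_\theta$ has $(V_{s/\theta})$ for sources. The same holds for sinks.
\end{lemma}

\begin{proof}
By a family we mean a bounded continuous function on the strip $0\le\re z\le1$ which is holomorphic inside. Take restricted data $f_j$ and $(T^{(j)},\xi_j,\eta_j)$ for $E_\theta$.

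Each point $W$ occurring in $f_j$ is the value at $\theta$ of a family with $\|W(k+it)\|_{E_k^*}\le1$ for $k=0,1$. Substituting these in \eqref{elem} gives a family of polynomials $f_j^z$ of bounded degree. We have $f_j^\theta=f_j$, and $f_j^{k+it}$ is in the unit ball of $\cA_{E_k}$.

Similarly, $T^{(j)}$ is the value at $\theta$ of a family with $\|T^{(j)}(k+it)\|_{E_k}\le1$. Multiply this family on the left by the projection onto $\xi_j^\perp$. This changes neither the bounds nor the value at $\theta$, and now $T^{(j)}_i(z)^*\xi_j=0$ for all $z$. For sinks, multiply instead on the right by the projection onto $\eta_j^\perp$. For whichever sequence is constant, use the same family for all $j$.

Define a family $\varphi=(\varphi_1,\ldots,\varphi_m)$ by
$$
\varphi_j(z)=\Big\langle\big[f_j^z(r_jT^{(j)}(z))-f_j^z(r_{j-1}T^{(j)}(z))\big]\xi_j,\eta_j\Big\rangle.
$$
Then $\|\varphi(it)\|_\infty\le2$ trivially, and $\|\varphi(1+it)\|_s\le2$ by hypothesis. Since $(\ell^\infty_m,\ell^s_m)_\theta=\ell^{s/\theta}_m$, we conclude that $\|\varphi(\theta)\|_{s/\theta}\le2$.
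\end{proof}

\begin{theorem}\label{variation}
If $E\in\fH_\theta$, then $E$ and $E^*$ have $(V_{4/\theta})$ both for sources and for sinks.
\end{theorem}

\begin{proof}
We have $OH_d=(C_d,R_d)_{1/2}=(R_d,C_d)_{1/2}$. By the two lemmas, $OH_d$ has $(V_4)$ for sources and for sinks. A second application of Lemma \ref{interp} proves the theorem for every finite dimensional space $\Delta=(\Delta_0,\Delta_1)_\theta$ with $\Delta_1$ completely isometric to $OH_d$, since $\Delta^*$ has the same form.

In general, let $E$ be a quotient of a subspace $F$ of $G_\theta=(G,OH)_\theta$. Suppose we are given $\epsilon>0$ and finitely many matrix points $X^{(a)}\in\BB_E$ and $W^{(b)}\in\BB_{E^*}$. We claim that there are a space $\Delta$ as above and matrix points $\widetilde X^{(a)}\in\clB_\Delta$ and $\widetilde W^{(b)}\in\clB_{\Delta^*}$, of the same sizes, with
\begin{equation}\label{approx}
\|\widetilde W^{(b)}\cdot\widetilde X^{(a)}-W^{(b)}\cdot X^{(a)}\|<\epsilon\qquad\text{for all }a,b.
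\end{equation}

Regard $W^{(b)}$ as a complete contraction from $E$ into a matrix algebra. Compose it with the quotient map, and extend it from $F$ to $G_\theta$ by the Arveson--Wittstock theorem. Regard $X^{(a)}$ as a matrix over $E$, and lift it to a matrix over $F$ of norm less than $1$. By Calder\'on's density lemma \cite[Lemma 4.2.3]{BL}, this lift is within $\epsilon$ of the value $\widetilde X^{(a)}$ at $\theta$ of a family which has boundary norms at most $1$ and whose entries lie in a finite dimensional subspace of $G\cap OH$.

Choose one such subspace for all $a$, and let $\Delta_0$ and $\Delta_1$ be the structures it inherits from $G$ and $OH$. Then $\widetilde X^{(a)}\in\clB_\Delta$. The inclusion $\Delta\to G_\theta$ is completely contractive, so the extension of $W^{(b)}$ restricts to a point $\widetilde W^{(b)}\in\clB_{\Delta^*}$. This proves the claim.

If one of the given points is unchanged by left or right multiplication by a projection, we can impose the same on its replacement without affecting \eqref{approx}. So the source and sink conditions can be kept. For restricted data, the left side of \eqref{V}, whether for $E$ or for $E^*$, depends on the points only through the matrices $W^{(b)}\cdot X^{(a)}$, and it does so continuously. Apply \eqref{V} for $\Delta$ or $\Delta^*$, and let $\epsilon\to0$.
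\end{proof}

\begin{corollary}\label{cauchy}
Suppose that $E$ or $E^*$ belongs to $\fH$.
\begin{enumerate}
\item[(i)] All source and sink functionals on $\cA_E$ are absolutely continuous.
\item[(ii)] If $f\in H^\infty_E$, then $\tau(\delta_{r'}f-\delta_rf)\to0$ as $r,r'\to1$, uniformly over all source and sink functionals $\tau$.
\end{enumerate}
\end{corollary}

\begin{proof}
Inequality \eqref{V} with $\tau_j=\tau$ gives $\sum_j\|\tau\circ\delta_{r_j}-\tau\circ\delta_{r_{j-1}}\|^s\le2^s$ for every increasing sequence $(r_j)$ in $[0,1)$. So $\tau\circ\delta_r$ is norm Cauchy as $r\to1$, and its limit is $\tau$. This proves (i).

Inequality \eqref{V} with $f_j=f$ extends, by Fej\'er means, to all $f$ in the unit ball of $H^\infty_E$. It gives $\sum_j\sup_\tau|\tau(\delta_{r_j}f-\delta_{r_{j-1}}f)|^s\le2^s$, where $\tau$ runs over the sources or over the sinks. This proves (ii).
\end{proof}

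Applying part (i) and Theorem \ref{criterion} to $E^*$, we obtain our main result.

\begin{theorem}\label{main}
Let $E\in\fH$. Every analytic functional on $\cS_{E^*}$ is absolutely continuous. Equivalently,
$$
\lim_{r\to1}\|f-\delta_rf\|_1=0\qquad\text{for all }f\in H^1(\BB_E),
$$
and the polynomials are dense in $H^1(\BB_E)$.
\end{theorem}

We end this section with examples of spaces in $\fH$.

By the reiteration theorem, $(R_n,C_n)_\theta\in\fH$ for $0<\theta<1$. The norm of a homogeneous polynomial on this ball is the $\ell^2$ norm of its coefficients, as it is for $R_n$ and $C_n$. Indeed, the upper estimate follows from the three lines theorem applied to $f(T(z))$, and the lower estimate from the same theorem applied to the coefficients of $f^z$. So exactly the same power series are free holomorphic on all these balls and on the row ball.

Next, let $L^p$ be the noncommutative $L^p$ space of a semifinite von Neumann algebra, with its standard operator space structure \cite[Chapter 7]{Pi-book}. Then $L^2$ is an operator Hilbert space. For $1<p<\infty$, reiteration shows that $L^p$ is $\theta$-Hilbertian. Hence its finite dimensional subspaces and quotients belong to $\fH$. In particular, so do $\ell^p_n$ and the Schatten class $S^p_n$.

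Finally, let $E$ be any operator space structure on $\CC^n$. If the identity maps between $E$ and $OH_n$ have completely bounded norm at most $K$, then those between $E$ and $(E,OH_n)_\theta$ have completely bounded norm at most $K^\theta$. Thus $\fH$ is dense for the completely bounded Banach--Mazur distance.

\section{Lebesgue decomposition and boundary interpolation}

In this section $E\in\fH$. The equivalent conditions of Theorem \ref{criterion} then hold for both $E$ and $E^*$, and we draw their consequences.

\begin{theorem}\label{lebesgue}
\begin{enumerate}
\item[(i)] The algebra $\cA_E^{**}$ is completely isometrically isomorphic to $H^\infty_E\oplus_\infty\cJ$, and $\cJ$ is a von Neumann algebra.
\item[(ii)] There is a decomposition
$$
Har^1(\BB_E)=Har^1_a\oplus_1Har^1_s,
$$
where $Har^1_a$ is the closure of the pluriharmonic polynomials and $Har^1_s$ is the predual of a von Neumann algebra. If $u\geq0$, then its components $u_a$ and $u_s$ are positive, and $u_a$ is the largest $v\in Har^1_a$ with $0\le v\le u$.
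\end{enumerate}
\end{theorem}

\begin{proof}
By Goldstine's theorem and compactness, $x\mapsto\widehat x$ is a complete contraction of $\cA_E^{**}$ into $H^\infty_E$. Weak-$*$ cluster points of Fej\'er means show that it is a complete quotient map. Its kernel is $\cJ=\fp\,\cC_E^{**}$, and $\cA_E^{**}=\fq\cA_E^{**}\oplus_\infty\cJ$. This proves (i).

For (ii), take $\fp$, $\fq$ and $\cJ$ relative to $E^*$, and write $\cS=\cS_{E^*}$. Since $\fp\cS^{**}\subset\cJ\subset\cS^{**}$, we have $\cS^{**}=\fq\cS^{**}\oplus_\infty\cJ$. So each functional on $\cS$ splits as $\mu=\mu(\fq\,\cdot)+\mu(\fp\,\cdot)$, and the norms add. The first term is absolutely continuous by Lemma \ref{pluri}. Conversely, an absolutely continuous functional annihilates $\cJ$, so its second term is zero. The second terms form the predual of $\cJ$.

If $\mu\geq0$, extend it to a positive functional on $\cC_{E^*}$. Since $\fp$ is central, both terms are positive. If $0\le\nu\le\mu$ and $\nu$ is absolutely continuous, the same argument applied to $\mu-\nu$ gives $\nu=\nu(\fq\,\cdot)\le\mu(\fq\,\cdot)$. Now use Theorem \ref{herglotz}.
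\end{proof}

We call $T\in\clB_E$ {\it singular} if there is a net $b_\lambda$ in the unit ball of $\cA_E$ such that $b_\lambda(0)=0$ and $b_\lambda(T)\to I$ weakly. For example, every scalar point of norm one is singular. When $n=1$, the next theorem is the familiar splitting of a contraction into an absolutely continuous part and a singular unitary.

\begin{theorem}\label{tuples}
Every $T\in\clB_E$ is uniquely an orthogonal direct sum $T_a\oplus T_s$ of an absolutely continuous tuple and a singular tuple. The weak-$*$ closed unital algebra generated by a singular tuple is self-adjoint.
\end{theorem}

\begin{proof}
Since $\cJ=\fp\,\cC_E^{**}$, the tuple $T$ is absolutely continuous if and only if $\pi_T(\fp)=0$. We show that $T$ is singular if and only if $\pi_T(\fp)=I$.

The projection $\fp$ is a weak-$*$ limit of contractions in $\cA_E$ which vanish at $0$. This gives one implication. Conversely, let $x$ be a weak-$*$ cluster point of the net $b_\lambda$, and let $y$ be a cluster point of the powers $x^k$. The series $\widehat x$ has no constant term, so $y\in\cJ$. Also $\pi_T(y)=I$. Since $y=\fp y$, we get $\pi_T(\fp)=I$.

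The first assertion follows, because $\fp$ is central. For singular $T$ we have $\pi_T(\cA_E^{**})=\pi_T(\cC_E^{**})$, which gives the second.
\end{proof}

We can now say when arbitrary continuous data on a part of the boundary have free holomorphic extensions. For $n=1$, condition (i) below means that $T$ is a unitary whose spectrum has Lebesgue measure zero, and the result is the Rudin--Carleson theorem.

\begin{theorem}\label{RC}
Let $T\in\clB_E$ and let $\cB=C^*(I,T_1,\ldots,T_n)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\pi(T)$ is singular for every unital representation $\pi$ of $\cB$;
\item[(ii)] $f\mapsto f(T)$ is a complete quotient map of $\cA_0=\{f\in\cA_E:f(0)=0\}$ onto $\cB$.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify $\cB^{**}$ with $z\cC_E^{**}$, where $z$ is a central projection. Condition (i), applied to the universal representation of $\cB$, gives $z\le\fp$. Hence $z\cC_E^{**}\subset\cJ\subset\cA_0^{**}$. The second adjoint of the map in (ii) is $x\mapsto zx$, and this inclusion is a completely isometric right inverse for it. A map is a complete quotient map whenever its second adjoint is, so (ii) holds.

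Conversely, (ii) provides contractions $b_k\in\cA_0$ with $b_k(T)=(1-\frac1k)I$. These show that every $\pi(T)$ is singular.
\end{proof}

\section{Bounded functions: preduals and radial limits}

In this section we apply the method of Section 2 to the algebra $H^\infty_E$, and deduce a Fatou theorem together with its converse. Again $E\in\fH$.

A Banach space $\cX$ is {\it $L$-embedded} if $\cX^{**}=\cX\oplus_1\cX_s$ for some subspace $\cX_s$. Such a space is weakly sequentially complete \cite[Chapter IV]{HWW}. By a theorem of Pfitzner \cite{Pf}, a separable $L$-embedded space has property (X) of Godefroy and Talagrand. This property passes to closed subspaces, and it implies that every surjective linear isometry of $\cX^*$ onto a dual Banach space is weak-$*$ continuous \cite{Go}.

\begin{theorem}\label{ando}
The predual $\cN(H^\infty_E)$ is $L$-embedded. If $\cI$ is a weak-$*$ closed ideal of $H^\infty_E$, then every surjective linear isometry of $H^\infty_E/\cI$ onto a dual Banach space is weak-$*$ continuous. In particular, $H^\infty_E$ has a unique predual.
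\end{theorem}

\begin{proof}
Take $\cA=H^\infty_E$ in Section 2, and let $\xi$ be a representing vector. We first show that, for $f$ in the unit ball of $H^\infty_E$,
\begin{equation}\label{strong}
\|(f-\delta_rf)\xi\|\to0\quad\text{and}\quad\|(f-\delta_rf)^*\xi\|\to0\qquad\text{as }r\to1.
\end{equation}

Fix $\epsilon>0$. By Corollary \ref{cauchy}(ii), there is $r_0<1$ such that $g=\delta_{r'}f-\delta_rf$ satisfies $\sup_\tau|\tau(g)|<\epsilon^2$ whenever $r,r'>r_0$. By Lemma \ref{rep-source} for $\cA_E$, we then have $\rho(g^*g)<\epsilon^4$ for all representing states $\rho$ of $\cC_E$. Lemma \ref{forelli}(i) gives a contraction $a\in\cA_E$ with $a(0)\geq1-\epsilon^2$ and $\|ga\|\le\epsilon$.

Keep $r$ fixed, let $r'\to1$, and pass to a coefficientwise cluster point of these contractions. We obtain $a$ in the unit ball of $H^\infty_E$ with
$$
a(0)\geq1-\epsilon^2,\qquad\|(f-\delta_rf)a\|\le\epsilon.
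$$
By \eqref{near}, $\|(f-\delta_rf)\xi\|\le\epsilon+2\|\xi-a\xi\|\le4\epsilon$. The second limit in \eqref{strong} is proved in the same way, using $gg^*$ and $ag$.

Let $\omega$ be $\omega_{\xi,\eta}$ or $\omega_{\eta,\xi}$. Its restriction to $\cA_E$ is absolutely continuous, by Lemma \ref{rep-source} and Corollary \ref{cauchy}(i). By \eqref{strong}, $\omega(f)=\lim_r\omega(\delta_rf)$ for $f\in H^\infty_E$. So $\omega$ is the absolutely continuous extension of its restriction.

Lemma \ref{central} now gives $(H^\infty_E)^{**}=\fq(H^\infty_E)^{**}\oplus_\infty\cN(H^\infty_E)^\perp$, with weak-$*$ continuous projections. Therefore $\cN(H^\infty_E)$ is an $\ell^1$-summand of $(H^\infty_E)^*$, which is its second dual. It is separable, and the predual of $H^\infty_E/\cI$ is one of its closed subspaces. The results quoted above complete the proof.
\end{proof}

\begin{theorem}\label{fatou}
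For $T\in\clB_E$ the following are equivalent, where all limits are taken as $r\to1$:
\begin{enumerate}
\item[(i)] $T$ has no nonzero singular direct summand;
\item[(ii)] $u(rT)$ converges weakly for every bounded free pluriharmonic function $u$ on $\BB_E$;
\item[(iii)] $f(rT)$ and $f(rT)^*$ converge strongly for every $f\in H^\infty_E$;
\item[(iv)] $f(rT)$ converges weakly for every $f\in H^\infty_E$.
\end{enumerate}
In this case $f\mapsto\lim_rf(rT)$ is a weak-$*$ continuous, completely contractive homomorphism on $H^\infty_E$.
\end{theorem}

\begin{proof}
Let $\omega=\omega_{\xi,\eta}\circ\pi_T$. Assume (i), so that $T$ is absolutely continuous. By Lemma \ref{pluri}, $\omega\circ\delta_r$ is norm Cauchy on $\cS_E$. Testing on $\delta_tu$ and letting $t\to1$, we find
$$
|\langle(u(rT)-u(r'T))\xi,\eta\rangle|\le\|\omega\circ\delta_r-\omega\circ\delta_{r'}\|\,\sup_t\|\delta_tu\|.
$$
This gives (ii).

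In the universal representation of $\cC_E$, the operators $\delta_rf$ and $(\delta_rf)^*$ converge on each representing vector, by Lemma \ref{rep-source} and Corollary \ref{cauchy}(ii). So the bounded net $\fq\,\delta_rf$ converges $*$-strongly. Its image under the normal representation $\pi_T$ is $f(rT)$, which gives (iii). The last assertion follows from (iii) and the absolute continuity of $T$.

Each of (ii) and (iii) implies (iv). Assume (iv), and let $r_k\to1$. The functionals $f\mapsto\langle f(r_kT)\xi,\eta\rangle$ form a weakly Cauchy sequence in $\cN(H^\infty_E)$. By Theorem \ref{ando} this space is weakly sequentially complete, so the sequence has a weak limit there. The limit agrees with $\omega$ on polynomials. Hence $T$ is absolutely continuous, which is (i).
\end{proof}

\section{Failure at the endpoints}

In this section we show that Theorem \ref{main} does not extend to the ends of the classical scales. The first obstruction is an elementary version of the one found for the row ball in \cite{CMT} and \cite{JMT}.

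\begin{proposition}\label{flat}
Suppose that $E^*$ contains a unit vector $y$ and a vector $b\neq0$ such that the row $[\,y\ \ b\,]$, or the column with the same entries, has norm $1$. Then the polynomials are not dense in $H^1(\BB_E)$.
\end{proposition}

\begin{proof}
In the first case, $T=\left[\begin{smallmatrix}y&b\\0&0\end{smallmatrix}\right]$ belongs to $\clB_{E^*}$. The $(1,2)$ entry of $f(T)$ is a source functional $\tau(f)$ on $\cA_{E^*}$. Choose a linear form $\ell$ of norm one with $\ell(y)=1$, and an index $i$ with $b_i\ne0$. The polynomials $\ell^kZ_i$ are bounded and tend to $0$ coefficientwise, while $\tau(\ell^kZ_i)=b_i$. So condition (iii) of Theorem \ref{criterion} fails for $E^*$. In the second case, use the transposed matrix and $Z_i\ell^k$.
\end{proof}

On the row ball, the function produced by this argument is $(I-X_1)^{-1}X_2$. The free polydisc, which is the ball of $\ell^\infty_n$, needs a different argument.

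\begin{proposition}\label{polydisc}
Let $E=\ell^\infty_n$ with $n\geq2$, and let $\varphi\in H^\infty(\DD)$. The bounded function $f(X)=X_1\varphi(X_2)X_1$ satisfies
$$
\|f-\delta_rf\|_1\geq\operatorname{dist}(\varphi,A(\DD)),\qquad0\le r<1,
$$
where $A(\DD)$ is the disc algebra.
\end{proposition}

\begin{proof}
By Theorem \ref{herglotz}, $f=\cP\mu$ for a functional $\mu$ on $\cS_{E^*}$. For $\lambda\in\DD$, the matrix
$$
\begin{bmatrix}0&Z_1\\Z_1&\lambda Z_2\end{bmatrix}
=\begin{bmatrix}0&1\\1&0\end{bmatrix}\otimes Z_1+\begin{bmatrix}0&0\\0&\lambda\end{bmatrix}\otimes Z_2
$$
is a contraction over $\cA_{E^*}$, because its coefficients form a point of $\clB_E$. Hence its transfer function $g_\lambda=Z_1(1-\lambda Z_2)^{-1}Z_1$ has norm at most $1$. We have $(\mu-\mu\circ\delta_r)(g_\lambda)=\varphi(\lambda)-r^2\varphi(r\lambda)$. Take the supremum over $\lambda$.
\end{proof}

\begin{corollary}
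Let $n\geq2$ and $1\le p\le\infty$. Let $E$ be one of $(R_n,C_n)_{1/p}$, $\ell^p_n$, $S^p_n$. Then the polynomials are dense in $H^1(\BB_E)$ if and only if $1<p<\infty$.

Among all $n$-dimensional operator spaces, those whose balls satisfy the F. and M. Riesz theorem form a dense set, and so do those whose balls do not.
\end{corollary}

\begin{proof}
The positive statements were proved in Section 3. At the endpoints, the case $E=\ell^\infty_n$ is Proposition \ref{polydisc}. In all other cases $E^*$ contains $R_2$, $C_2$ or $\ell^\infty_2$ completely isometrically, and Proposition \ref{flat} applies to the two basis vectors.

Finally, let $E$ be arbitrary. Choose a unit vector $y\in E^*$ and a linear form $\ell$ of norm one with $\ell(y)=1$. Renorm $E^*$ by
$$
\|W\|'=\max\{\|W\|_{E^*},\ (1+\epsilon)\|\ell(W)\|\}.
$$
The new structure is within a factor $1+\epsilon$ of the old one. Proposition \ref{flat} applies to $y/(1+\epsilon)$ and any sufficiently small nonzero $b\in\ker\ell$.
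\end{proof}

\end{document}
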